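\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}

\begin{document}

\title[Linear endomorphisms of de Rham cohomology]{On linear and multiplicative endomorphisms of de Rham cohomology over an arbitrary base}
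\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Mondal computed the multiplicative endomorphisms of de Rham and crystalline cohomology over truncated Witt vectors. Keeping their $p$-nilpotent coefficients, we compute all natural endomorphisms, multiplicative or not, over every base ring. It follows that Drinfeld's decomposition of the de Rham complex has no functorial refinement. We also determine the noetherian rings over which the endomorphism monoid, with arbitrary coefficients, is a scheme. The ring $\Z$ is not one of them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a ring $A$ and an $A$-algebra $B$. Sending a smooth $A$-algebra $R$ to $\Omega^*_{R/A}\otimes_AB$ defines a functor $\dR_B$. We may let it take values in the derived $\infty$-category $D(B)$ or in $\CAlg(D(B))$, and we speak accordingly of its \emph{linear} or \emph{multiplicative} endomorphisms. The latter form a monoid $\End(\dR_B)$. Frobenius is multiplicative, whereas the Sen operator and the projectors of the Deligne--Illusie decomposition are only linear.

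Li and Mondal \cite[Theorem 4.24]{LM24} computed $\End(\dR_B)$ when $A=W_n(k)$ with $k$ perfect. This leaves three questions, of which the first and third are posed in their introduction.
\begin{enumerate}
\item What is $\End(\dR_B)$ for other base rings $A$?
\item What are the linear endomorphisms of $\dR_B$?
\item Is the functor $\End_A\colon B\mapsto\End(\dR_B)$ always a scheme?
\end{enumerate}
We answer (1) and (2) for every $A$ when a prime $p$ is nilpotent in $B$. We answer (3) for every noetherian $A$.

\subsection*{A first look at the main theorem}
Let $k$ be a perfect field of characteristic $p$. For $n\ge2$, the group $\G_m^\sharp$ acts on the mod $p$ de Rham cohomology of smooth $W_n(k)$-algebras \cite{BL22,LM24}. The derivative $\Theta$ of this action is, up to sign, the Sen operator. If $k$ is finite, there is also the $k$-linear Frobenius $\varphi$.

\begin{theorem}[Special case, see Theorem \ref{witt}]
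For $A=W_n(k)$ with $2\le n\le\infty$, the linear endomorphisms of $\dR_k$ are exactly the series
\[
\sum_{r\ge0}P_r\circ\Theta(\Theta-1)\cdots(\Theta-r+1),
\]
with uniquely determined $P_r\in k[\varphi]$ if $k$ is finite, and $P_r\in k$ otherwise.
\end{theorem}

In general it is enough to have a map $A\to B/p$, with $\dR_B$ understood as crystalline cohomology. This covers all the functors in \cite[Theorem 4.24]{LM24}. In Definition \ref{Ei} we give explicit equations for affine $B$-schemes $E^0,E^1,\dots$, all closed in one product of copies of the Witt scheme.

\begin{theorem}[Main theorem, see Theorems \ref{mult} and \ref{lin}]\label{main}
Let $A$ be any ring, let $p$ be nilpotent in $B$, and let $A\to B/p$ be a ring map.
\begin{enumerate}
\item The functor $C\mapsto\End(\dR_C)$ on $B$-algebras is represented by $\coprod_{i\ge0}E^i$.
\item Linear endomorphisms of $\dR_B$ correspond bijectively to families of $B$-linear maps $\mu_i\colon\cO(E^i)\to B$ such that each monomial in the Witt coordinates is killed by all but finitely many $\mu_i$.
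\end{enumerate}
\end{theorem}

\begin{remark}
The main new assertion is (2). We deduce (1) from the case $A=\Z/p^2$ of \cite{LM24}. Lahoti and Manam \cite{LaM25} have proved that the syntomification of any ring $A$ embeds fully faithfully in the stack of $A$-algebra stacks. In particular they describe the automorphisms of the ring stack behind $\dR_B$, so the contribution of (1) lies in its explicit form. Maps of ring stacks only give multiplicative maps on cohomology. The automorphisms of Frobenius twisted de Rham cohomology found in \cite{LM25} are also multiplicative.
\end{remark}

The equations for $E^i$ settle a question in \cite[Remark 3.6]{LM24}: $p$-adic de Rham cohomology over $\Z_p[\sqrt p]$ has a Frobenius exactly when $p$ is odd. See Corollary \ref{padic} for the general criterion.

\subsection*{Application to Drinfeld's decomposition}
The subgroup $\mu_p\subset\G_m^\sharp$ splits $\dR_k$ into $p$ summands. Li and Mondal showed that the conjugate filtration has no functorial multiplicative splitting \cite[Proposition 4.29]{LM24}. Petrov \cite{Pet23} later found liftable varieties for which it has no splitting at all. Theorem \ref{main} excludes even partial functorial refinements.

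\begin{corollary}[See Corollary \ref{indec}]
Each of the $p$ summands is indecomposable as a functor from smooth $W_n(k)$-algebras to $D(k)$, for $2\le n\le\infty$.
\end{corollary}

\subsection*{Coefficients that are not torsion}
One would like Theorem \ref{main}(1) to extend to all coefficient rings. It does not.

\begin{theorem}[See Theorem \ref{rep}]
For noetherian $A$, the functor $\End_A$ is a scheme if and only if every prime ideal of $A$ of residue characteristic zero is maximal.
\end{theorem}

We do not obtain a formula for the endomorphisms of the uncompleted functor with non-torsion coefficients. Already over a field of characteristic zero they form the effective motivic Galois monoid.

\subsection*{Outline of the proof of Theorem \ref{main}}
\begin{enumerate}
\item By descent we pass to algebras on which $\dR_B$ takes values in free modules (Section \ref{s2}).
\item We compute all the ways in which an endomorphism of the ring stack $W/p$ can be made $A$-linear. This gives the $E^i$ (Section \ref{s3}).
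\item We decompose a linear map into components of pure weight $\lambda\in\mathbb N[1/p]$. The key step is a uniform bound on the maps of one weight (Lemma \ref{bound}). It shows that a module $H_\lambda$ corepresents them.
\item The K\"unneth formula makes $H_\lambda$ a ring. Its spectrum classifies multiplicative maps, and so is known by the second step.
\end{enumerate}
Gradings coming from $A[t^{1/p^\infty}]$ were used to study multiplicative maps in \cite{BLM21,LL21,LM24}. The last step is the usual Tannakian argument.

\section{Stacky approach to crystalline cohomology}\label{s2}

\begin{notation}
Until Section \ref{s6}, $p$ is nilpotent in $B$, a map $A\to B/p$ is given, and $C$ denotes a $B$-algebra. Choose a presentation $A=\Pi/J$ with $\Pi=\Z[X_j:j\in I]$. Let $a_j\in A$ be the image of $X_j$, and let $b_j\in B$ lift its image in $B/p$. For $f\in\Pi$ put
\[
\Delta f(X,Y)=\frac{f(X+pY)-f(X)}p\in\Z[X,Y].
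\]
\end{notation}

For a finitely generated polynomial $A$-algebra $P$, set
\[
\dR_B(P)=R\Gamma_{\mathrm{crys}}\big((P\otimes_AB/p)/B\big),
\]
using the canonical divided powers on $pB$. Left Kan extend to animated $A$-algebras. The resulting functor to $\CAlg(D(B))$ preserves colimits, and $\dR_C=\dR_B\otimes_BC$. By the derived Cartier isomorphism \cite[\S3]{Bha12}, it is crystalline cohomology on all smooth algebras. If $B$ is an $A$-algebra, we recover the functor of the introduction. Maps out of $\dR_B$, linear or multiplicative, can be computed on any full subcategory containing the polynomial algebras.

\subsection{The ring stack}
Let $\cR(C)$ be the ring groupoid of the quasi-ideal $W(C)\xrightarrow pW(C)$. Its objects are the elements of $W(C)$, and an arrow $\xi\to\xi'$ is an element $w$ with $pw=\xi'-\xi$. This is an fpqc sheaf and an affine stack \cite[Propositions 4.20 and 2.34]{LM24}.

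\begin{lemma}\label{strict}
The space $\Map(\Pi/J,\cR(C))$ is the following groupoid. An object is a ring map $\alpha\colon\Pi\to W(C)$ together with an $\alpha$-linear map $\beta\colon J\to W(C)$ such that $p\beta=\alpha|_J$. An arrow $(\alpha,\beta)\to(\alpha',\beta')$ is a tuple $h\in W(C)^I$ with
\[
ph_j=\alpha'(X_j)-\alpha(X_j),\qquad \Delta f(\alpha(X),h)=\beta'(f)-\beta(f)\quad(f\in J).
\]
It suffices to impose the last equation on generators of $J$.
\end{lemma}

\begin{proof}
Choose a cofibrant simplicial resolution of $\Pi/J$ with $\Pi$ in degree zero. Its fundamental groupoid is the ring groupoid of $J\to\Pi$. The fundamental groupoid functor is left adjoint to the nerve and preserves finite products. Hence the mapping space is the groupoid of strict maps of ring groupoids and their natural transformations.

The strict maps are the pairs $(\alpha,\beta)$. A natural transformation is a ring map from $\Pi$ to the ring of arrows. It is freely determined by arrows $h_j\colon\alpha(X_j)\to\alpha'(X_j)$, and sends $f$ to $h(f)=\Delta f(\alpha(X),h)$. Naturality says that $h|_J=\beta'-\beta$. The identity $h(gf)=\alpha'(g)h(f)+\alpha(f)h(g)$ shows that this condition passes from $f$ to $gf$.
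\end{proof}

Recall that $W[F]=\G_a^\sharp$. Drinfeld \cite[3.5.1]{Dri} identifies $\cR$ with the cone of $\G_a^\sharp\to\G_a$ through the maps of quasi-ideals
\begin{equation}\label{zig}
(W[F]\to\G_a)\longleftarrow\big(W[F]\oplus F_*W\xrightarrow{(1,V)}W\big)\xrightarrow{(\mathrm{pr}_2,F)}\big(W\xrightarrow pW\big).
\end{equation}
The resulting ring map $\G_a\to\cR$ is $x\mapsto[x]^p$. Divided powers on an ideal $\mathfrak a\subset C$ give a map $\mathfrak a\to\G_a^\sharp(C)$, hence a ring map $C/\mathfrak a\to\cR(C)$. In particular we obtain
\[
\rho\colon A\to B/p\to\cR(B).
\]
We describe $\rho$ using a divided Frobenius, as in Zink's theory of displays.

\begin{lemma}\label{rho}
The formula $F_1(px'+Vx'')=Fx'+x''$ defines a map on $pW(B)+VW(B)$. The map $\rho$ is given by $\alpha(X_j)=[b_j]^p$ and $\beta(f)=F_1(f([b]))$.
\end{lemma}

\begin{proof}
For $x=px'+Vx''$ we have $x=(p-V1)x'+V(Fx'+x'')$. The point $p-V1\in W[F](\Z_p)$ gives the unique divided powers of $p$. Hence $(p-V1)x'$ gives the canonical divided powers of $x_0\in pB$, and depends only on $x$. Since $V$ is injective, $F_1$ is well defined. The map $x\mapsto((p-V1)x',F_1x)$ lifts $pB\to\G_a^\sharp(B)$ to the middle term of \eqref{zig}. Now precompose with $X_j\mapsto[b_j]$ and project to the right.
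\end{proof}

\subsection{Large algebras}
For an animated $A$-algebra $R$, put $R^{\dR}(C)=\Map_A(R,\cR(C))$. Write $\Lambda=\mathbb N[1/p]$ and $T=A[t^\Lambda]$.

\begin{definition}
An $A$-algebra is \emph{large} if it is free as an $A$-module and is the derived quotient of some $A[x_l^\Lambda]_l$ by a family of elements $(g_n)_n$. We only allow index sets of cardinality at most $\max(|A|,\aleph_0)$.
\end{definition}

Large algebras include $A$ and $T$, and are stable under tensor products.

\begin{proposition}\label{compare}
There is a natural equivalence $\dR_B(R)\simeq R\Gamma(R^{\dR},\cO)$ for $R$ polynomial or large. If $S$ is large, then $\cD(S):=\dR_B(S)$ is a free $B$-module in degree zero, and $S^{\dR}=\Spec\cD(S)$.
\end{proposition}

\begin{proof}
Let $P=A[x_1,\dots,x_d]$. A divided power pair $(C,\mathfrak a)$ over $(B,pB)$ with an $A$-algebra map $P\to C/\mathfrak a$ determines a point of $P^{\dR}(C)$. This gives a natural map $R\Gamma(P^{\dR},\cO)\to\dR_B(P)$. It is an equivalence, since the \v Cech nerve of $\mathbb A^d_B\to P^{\dR}$ yields the \v Cech--Alexander complex.

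As $P^{\dR}$ is an affine stack, $P^{\dR}(C)$ is the space of maps $R\Gamma(P^{\dR},\cO)\to C$ of derived commutative $B$-algebras \cite{Toe06,MM}. The forgetful functor from these algebras to $\CAlg(D(B))$ preserves limits and colimits \cite[\S4.2]{Rak20}. Taking colimits, we get $R^{\dR}(C)=\Map(\dR_B(R),C)$ for every $R$.

It remains to prove that $\cD(S)$ is free. The cotangent complex of $\bar S=S\otimes_AB/p$ over $B/p$ is a free module in homological degree one. So the graded pieces of the conjugate filtration on $\dR_{B/p}(S)$ are divided powers of a free module over the Frobenius twist of $\bar S$ \cite[Proposition 3.5]{Bha12}. Thus $\dR_{B/p}(S)$ is free over $B/p$. Filtering $B$ by the ideals $p^rB$ shows that $\cD(S)$ is discrete and surjects onto it. A lift of a basis gives a map from a free module to $\cD(S)$. This map is an equivalence after $\otimes^L_BB/p$, hence an equivalence.
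\end{proof}

We will need coordinates on $S^{\dR}$. Let $C^\flat$ be the set of monoid maps $\lambda\mapsto x^\lambda$ from $\Lambda$ to $(C,\cdot)$.

\begin{lemma}\label{coord}
Let $S=A[x_l^\Lambda]/(g_n)$ be large, and lift $g_n$ to $G_n\in\Pi[x_l^\Lambda]$. Then
\[
S^{\dR}(C)=\big\{(x,w):x_l\in C^\flat,\ w_n\in W(C),\ pw_n=G_n([b]^p,[x]^p)\big\}.
\]
In particular $\cD(T)=B[t^\Lambda]$.
\end{lemma}

\begin{proof}
The space $T^{\dR}(C)$ is the limit of $\cR(C)$ along the $p$-th power map. This map kills all automorphism groups, since they are killed by $p$. The kernel of $W(C)/pW(C)\to C/p$ has square zero, since $Vx\cdot Vy=pV(xy)$. The limit is therefore $\varprojlim_{x\mapsto x^p}C/p$, and $x\mapsto[x]^p$ identifies $C^\flat$ with it. Killing $g_n$ amounts to choosing an arrow $w_n$ from $0$ to its value.
\end{proof}

The isomorphism $\cD(T)=B[t^\Lambda]$ comes from $\G_a\to\cR$. On de Rham complexes it is thus the projection to $0$-forms.

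\subsection{Unwinding equivalence}
The following extends \cite[Proposition 4.4]{LM24}.

\begin{proposition}\label{unwind}
Let $M$ be a $B$-module.
\begin{enumerate}
\item The space of linear maps $\dR_B\to\dR_B\otimes_BM$ is the set of natural $B$-linear maps $\cD\to\cD\otimes_BM$ on large algebras.
\item The space $\End(\dR_B)$ is the set of natural $B$-algebra endomorphisms of $\cD$. It is anti-isomorphic to the monoid of endomorphisms of the $A$-algebra stack $\cR$ over $B$, acting on $S^{\dR}$ by composition.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal Q$ be the category of polynomial or large algebras. For $R\in\mathcal Q$ put
\[
\widetilde R=R[y_r^\Lambda:r\in R]/(y_r-r),
\]
and let $\widetilde R^\bullet$ be the \v Cech nerve of $R\to\widetilde R$. It is functorial in $R$. Its terms are large: for large $R$, lift the elements $r$ to a presentation, and for polynomial $R$, eliminate each variable $x$ using the relation $y_x=x$.

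The map $T^{\dR}\to\cR$ is an fpqc cover. Indeed, locally every Witt vector has the form $F([x]+Vw)=[x]^p+pw$ with $x\in C^\flat$. Taking tensor products of covers treats any family of Witt vectors at once. So $\widetilde R^{\dR}\to R^{\dR}$ is an fpqc cover, with \v Cech nerve $(\widetilde R^\bullet)^{\dR}$. By Proposition \ref{compare}, the map $G(R)\to\operatorname{Tot}G(\widetilde R^\bullet)$ is an equivalence for each of the following functors $G$ on $\mathcal Q$:
\begin{itemize}
\item $R\mapsto R^{\dR}$, with values in the opposite of the category of stacks;
\item $\dR_B$, with values in $D(B)$ or $\CAlg(D(B))$;
\item $\dR_B\otimes_BM$, which is a summand of $\dR_{B\oplus M}$.
\end{itemize}

Let $\mathrm{res}$ denote restriction to large algebras, and put $(\mathrm{ext}\,G)(R)=\operatorname{Tot}G(\widetilde R^\bullet)$. The natural maps $\mathrm{id}\to\mathrm{ext}\circ\mathrm{res}$ and $\mathrm{id}\to\mathrm{res}\circ\mathrm{ext}$ are equivalences on the functors above and on their restrictions, respectively. By two-out-of-six, $\mathrm{res}$ induces equivalences on their mapping spaces. On large algebras all values are discrete and $S^{\dR}=\Spec\cD(S)$. Finally, $R\mapsto R^{\dR}$ is Kan extended from polynomial algebras, where it is by definition the $A$-algebra stack $\cR$.
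\end{proof}

\section{Endomorphisms I: the multiplicative case}\label{s3}

\begin{definition}\label{Ei}
For $i\ge0$, let $E^i\subset W\times W^I$ be the closed $B$-subscheme of pairs $(u,h)$ satisfying
\begin{gather*}
pu=p,\qquad ph_j=[b_j]^{p^{i+1}}-[b_j]^p\quad(j\in I),\\
\Delta f([b]^p,h)=uF^i(\beta_f)-\beta_f\quad(f\in J),
\end{gather*}
where $\beta_f=F_1(f([b]))$. It suffices to let $f$ run over generators of $J$.
\end{definition}

If $pu=p$, write $uF^i$ for the ring endomorphism of $\cR$ given by $F^i$ on objects and by $w\mapsto uF^i(w)$ on arrows. We use the following result of Li and Mondal \cite[Proposition 4.4 and Theorem 4.24]{LM24}:
\begin{quote}
For $p$-nilpotent $C$, the space of $\Z/p^2$-algebra endomorphisms of $\cR$ over $C$ is discrete. Each is $uF^i$ for a unique $u\in W(C)$ with $pu=p$ and a unique locally constant function $i\colon\Spec C\to\mathbb N$.
\end{quote}

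\begin{theorem}\label{mult}
The functor $C\mapsto\End(\dR_C)$ is represented by $\coprod_{i\ge0}E^i$. With $q=p^i$, a point $(u,h)$ of $E^i$ acts in the coordinates of Lemma \ref{coord} by
\begin{equation}\label{action}
x_l\mapsto x_l^q,\qquad w_n\mapsto uF^i(w_n)-\Delta G_n([b]^p,h;[x]^{pq}),
\end{equation}
where $\Delta$ is applied to the coefficients of $G_n$. As endomorphisms of $\cR$, these points compose by
\[
(u,h,i)\circ(u',h',i')=\big(uF^i(u'),\,h+uF^i(h'),\,i+i'\big).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{strict}, $\Map(\Z/p^n,\cR(C))$ is the set of $v\in W(C)$ with $pv=p^n$. Restriction from $\F_p$ to $\Z/p^2$ is the constant map $v\mapsto pv=p$. The $\Z/p^2$-algebra structure of $\cR$ factors through $\F_p$. Hence every ring endomorphism of $\cR$ preserves it in a unique way, and the result above lists all ring endomorphisms.

An $A$-algebra endomorphism is a ring endomorphism $uF^i$ together with a path from $\rho$ to $uF^i\circ\rho$. By Lemma \ref{rho}, this is a path from $(\alpha,\beta)$ to $(F^i\alpha,uF^i\beta)$. By Lemma \ref{strict}, such paths are the tuples $h$ of Definition \ref{Ei}. Proposition \ref{unwind} gives the first claim, and concatenation of paths gives the composition law.

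For \eqref{action}, note that $uF^i$ sends $[x]^p$ to $[x^q]^p$. It sends $w_n$ to the arrow $uF^i(w_n)$ from $0$ to $G_n([b]^{pq},[x]^{pq})$. The path $h$ supplies the arrow $\Delta G_n([b]^p,h;[x]^{pq})$ from $G_n([b]^p,[x]^{pq})$ to that same object. The new coordinate is the first arrow followed by the inverse of the second.
\end{proof}

\begin{example}\label{exwitt}
Let $A=W_n(k)$ for a perfect field $k$ and $1\le n\le\infty$. The map $\cR(C)\to C/p$ is a composite of two square-zero extensions by modules killed by $p$, and $\mathbb L_{W(k)/\Z}\otimes^L\F_p=0$. Hence $\Map(W(k),\cR(C))=\Hom(k,C/p)$. For finite $n$ we have $A=W(k)\otimes^L\Z/p^n$, and the second factor contributes the equation $p^{n-1}(u-1)=0$.

Thus $E^i$ is empty unless $a^{p^i}=a$ for all $a\in k$. In that case it is a point if $n=1$, and the scheme $\{u:pu=p\}$ if $n\ge2$. This agrees with \cite{LM24}.
\end{example}

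\begin{corollary}\label{padic}
Let $B'$ be a $p$-complete, $p$-torsionfree $A$-algebra with $\Spec B'/p$ connected. The monoid of multiplicative endomorphisms of $\varprojlim_m\dR_{B'/p^m}$ is
\[
\{i\in\mathbb N: a^{p^i}-a\text{ has divided powers in }B'\text{ for all }a\in A\}.
\]
\end{corollary}

\begin{proof}
Take all elements of $A$ as generators, and let $b_j\in B'$ be their images. By Theorem \ref{mult} and passage to the limit, we must solve the equations of Definition \ref{Ei} in the $p$-torsionfree ring $W(B')$. The first gives $u=1$. The second has at most one solution, and implies the third, as one sees after multiplying by $p$.

It remains to decide when the second is solvable. The map $c\mapsto[c]^p$ is a ring homomorphism $B'\to W(B')/p$. We have $[c]^p=pw$ if and only if $[c]-Vw\in W[F](B')$. So its kernel is the image of $\G_a^\sharp(B')$, which is the set of elements having divided powers.
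\end{proof}

Let $A=B'$ be the ring of integers of a finite extension of $\Q_p$ with ramification index $e$. A uniformizer has divided powers exactly when $e\le p-1$. So a nontrivial endomorphism exists precisely in this range, which is the range where Berthelot's crystalline theory provides one.

\section{Endomorphisms II: the linear case}

Let $\sigma_i\colon\cD\to\cD\otimes_B\cO(E^i)$ be the map given by the universal point of $E^i$. By a \emph{monomial} we mean a monomial in the Witt coordinates of $u$ and the $h_j$, including $1$. It defines a function on every $E^i$. A family of natural maps on $\cD$ is \emph{locally finite} if each element of each $\cD(S)$ is killed by almost all of them.

\begin{theorem}\label{lin}
Let $M$ be a $B$-module. The space of linear maps $\dR_B\to\dR_B\otimes_BM$ is discrete. The formula
\[
(\mu_i)_{i\ge0}\longmapsto\sum_{i\ge0}(1\otimes\mu_i)\circ\sigma_i
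\]
identifies it with the set of families $\mu_i\in\Hom_B(\cO(E^i),M)$ such that each monomial is killed by almost all $\mu_i$. The sum is locally finite.
\end{theorem}

By Proposition \ref{unwind}, we have to compute the module $N(M)$ of natural linear maps $\cD\to\cD\otimes M$ on large algebras.

\subsection{Weights}
The K\"unneth formula gives $\cD(S\otimes T)=\cD(S)[t^\Lambda]$. We say that $\theta\in N(M)$ has \emph{weight} $\lambda\in\Lambda$ if $\theta(tf)=t^\lambda\theta(f)$ for all $S$ and all $f\in\cD(S)$. Let $N_\lambda(M)$ be the module of such maps.

\begin{lemma}\label{weights}
Every $\theta\in N(M)$ is uniquely a locally finite sum of elements $\theta_\lambda\in N_\lambda(M)$.
\end{lemma}

\begin{proof}
Any such decomposition satisfies $\theta(tf)=\sum_\lambda t^\lambda\theta_\lambda(f)$. Conversely, this formula defines a locally finite family $\theta_\lambda\in N(M)$. Setting $t=1$ gives $\theta=\sum\theta_\lambda$. Now compute $\theta(t'tf)$ in two ways: by naturality for $t\mapsto t't$, and by applying the definition to $tf$. We get
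\[
\sum_\lambda t'^\lambda t^\lambda\theta_\lambda(f)=\sum_\lambda t'^\lambda\theta_\lambda(tf).
\]
So $\theta_\lambda$ has weight $\lambda$.
\end{proof}

For $\theta\in N_\lambda(M)$ and $d\in\Lambda$, naturality for $t\mapsto t^d$ gives
\begin{equation}\label{homog}
\theta(t^df)=t^{\lambda d}\theta(f).
\end{equation}
Both sides define linear maps $\dR_B\to\dR_B\otimes M[t^\Lambda]$ on all animated $A$-algebras. By Proposition \ref{unwind}, the identity \eqref{homog} therefore holds for $f\in H^0(\dR_B(R))$ with $R$ arbitrary.

\begin{lemma}[Uniform bound]\label{bound}
Fix $\lambda\in\Lambda$, a large algebra $S$, and $f\in\cD(S)$. There is a finitely generated submodule $L\subset\cD(S)$ such that $\theta(f)$ lies in the image of $L\otimes M$ for all $M$ and all $\theta\in N_\lambda(M)$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a graded algebra.} By Lemma \ref{coord}, $f$ is a polynomial in the coordinates of finitely many $x_l$ and $w_n$. Enlarge the set of these $x_l$ so that it contains the variables of the corresponding $G_n$. Give the $x_l$ and a new variable $z$ degree one. Using $z$, homogenize these $G_n$ to elements $G_n'$ of a common integer degree $e>0$. Let $g'_n$ be their images over $A$, and put
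\[
S'=A[x_l^\Lambda,z^\Lambda,y_n^\Lambda]/(g_n'-y_n),\qquad\deg y_n=e.
\]
This algebra is large. Setting $z=1$ and $y_n=0$ gives a map $S'\to S$, which on points is $(x,w)\mapsto(x,1,0,w)$ with the unused coordinates dropped. So $f$ comes from $\cD(S')$, and we may assume $S=S'$.

\emph{Step 2: passage to finite level.} For large $\nu$, define $S_\nu$ by the same presentation as $S$ but with exponents in $p^{-\nu}\mathbb N$. Then $S=\varinjlim S_\nu$. So $f$ comes from $H^0(K)$, where $K=\dR_B(S_\nu)$ for some $\nu$.

Put $P=B[x_l^{1/p^\nu},z^{1/p^\nu},y_n^{1/p^\nu}]$, and map $B[Y_n]$ to $P$ by $Y_n\mapsto G_n'(b,x,z)-y_n$, with $\deg Y_n=e$. Modulo $p$, the bar construction for $P\otimes^L_{B[Y]}B$ is the base change of the bar resolution of $S_\nu$. Hence $K$ is the direct sum total complex of the normalized bar complex with terms
\[
\Omega^*_{P/B}\otimes_B\big(\Omega^*_{B[Y]/B}/B\big)^{\otimes r},\qquad r\ge0.
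\]
The degrees of the variables give a decomposition $K=\bigoplus_{d\in\Lambda}K_d$. There are finitely many variables, all of positive degree, and the $r$-th term lives in degrees at least $re$. So each $K_d$ is a bounded complex of finite free modules.

\emph{Step 3: homogeneity.} The grading defines a map $S_\nu\to S_\nu\otimes T$, $v\mapsto t^{\deg v}v$. It lifts to the bar construction, and the induced map $c\colon K\to K[t^\Lambda]$ is multiplication by $t^d$ on $K_d$. By linearity we may assume that $f$ comes from $\tilde f\in H^0(K_d)$. By \eqref{homog},
\[
c(\theta\tilde f)=\theta(c\tilde f)=\theta(t^d\tilde f)=t^{\lambda d}\,\theta\tilde f.
\]
Hence $\theta\tilde f\in H^0(K_{\lambda d}\otimes M)$. Since $K_{\lambda d}$ is perfect and $\cD(S)$ is free, the map $K_{\lambda d}\to\cD(S)$ factors through a finite free summand $L$. This summand is independent of $M$ and $\theta$.
\end{proof}

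\subsection{Reconstruction of the coordinate rings}

\begin{proposition}\label{tannaka}
For $i\ge0$, the map $\mu\mapsto(1\otimes\mu)\sigma_i$ is an isomorphism $\Hom_B(\cO(E^i),M)\to N_{p^i}(M)$. For all other $\lambda$ we have $N_\lambda=0$.
\end{proposition}

\begin{proof}
The functor $N_\lambda$ is left exact, since the $\cD(S)$ are free. It also preserves products. Indeed, let $\theta_a\in N_\lambda(M_a)$ be a family. The map
\[
\cD(S)\otimes\prod_aM_a\to\prod_a(\cD(S)\otimes M_a)
\]
is injective, and its image contains $(\theta_a(f))_a$ by Lemma \ref{bound}. So the family comes from a unique element of $N_\lambda(\prod M_a)$. By Watts' theorem \cite{Wat60}, a left exact product-preserving functor on $B$-modules is corepresentable. Thus $N_\lambda=\Hom_B(H_\lambda,-)$, with a universal map $\sigma\colon\cD\to\cD\otimes H_\lambda$.

More generally, consider maps
\[
\cD(S_1)\otimes\dots\otimes\cD(S_r)\to\cD(S_1)\otimes\dots\otimes\cD(S_r)\otimes M
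\]
that are natural and of weight $\lambda$ in each variable. We claim that $\sigma^{\otimes r}$ identifies them with $\Hom_B(H_\lambda^{\otimes r},M)$. For $r=2$, fix an element of $\cD(S_2)$ and apply the universal property in $S_1$. This gives maps $H_\lambda\otimes\cD(S_2)\to\cD(S_2)\otimes M$, which by uniqueness are natural and of weight $\lambda$ in $S_2$. Now fix an element of $H_\lambda$ and apply the universal property again. The general case follows in the same way.

Apply the claim to $\sigma$ on $\cD(S_1\otimes S_2)=\cD(S_1)\otimes\cD(S_2)$. We obtain a product on $H_\lambda$, characterized by $\sigma(f_1\otimes f_2)=\sigma(f_1)\sigma(f_2)$. By uniqueness for $r\le3$, it is associative and commutative, with unit $\sigma(1)\in\cD(A)\otimes H_\lambda=H_\lambda$. Again by uniqueness, a linear map $H_\lambda\to C$ is a ring map exactly when the corresponding $\theta$ satisfies $\theta(1)=1$ and $\theta(f_1\otimes f_2)=\theta(f_1)\otimes\theta(f_2)$. Naturality for $S\otimes S\to S$ shows that this means that $\theta$ is multiplicative.

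Hence $\Spec H_\lambda$ represents the multiplicative endomorphisms with $\theta(t)=t^\lambda$. By Theorem \ref{mult}, it is $E^i$ if $\lambda=p^i$ with $i\ge0$, and it is empty otherwise.
\end{proof}

\subsection{Calculation of the linear endomorphisms}

\begin{proof}[Proof of Theorem \ref{lin}]
Put $\theta_i=(1\otimes\mu_i)\sigma_i$. By Lemma \ref{weights} and Proposition \ref{tannaka}, it remains to show that $(\theta_i)$ is locally finite if and only if each monomial is killed by almost all $\mu_i$.

Let $f\in\cD(S)$. By \eqref{action}, $\sigma_i(f)$ is given by a polynomial, independent of $i$, in the coordinates of $u$, $h$, $x^{p^i}$ and $F^i(w)$. So $\sigma_i(f)=\sum_Qf_{Q,i}\otimes Q$, where $Q$ runs over a finite set of monomials independent of $i$. This proves that the condition is sufficient.

For necessity, it is enough to find for each monomial $Q$ a large algebra $S$, an element $f\in\cD(S)$, and a linear form $\ell\colon\cD(S)\to B$ such that
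\[
(\ell\otimes1)\sigma_i(f)=Q\quad\text{for all }i.
\]
Indeed, then $\mu_i(Q)=(\ell\otimes1)\theta_i(f)$. For $Q=1$ take $S=A$. Tensor products of such triples give products of monomials, so we need only treat the coordinates.

For $u$, take $S=A[y^\Lambda]/(p-y)$ with $G=p-y$. By \eqref{action}, the $B$-point $(y,w)=(0,1)$ is sent to $(0,u)$. Let $f$ be a coordinate of $w$, and let $\ell$ be evaluation at this point.

For $h_j$, take $S=A[y^\Lambda]/(y-a_j)$ with $G=y-X_j$. The point $(y,0)$ over $C=B[y^\Lambda]/(y-b_j)$ is sent to $(y^{p^i},h_j)$. The $B$-module $C$ has a basis containing $1$. Let $f$ be a coordinate of $w$, and let $\ell$ be evaluation at this point followed by the coefficient of $1$.
\end{proof}

\section{Application to Drinfeld's decomposition}

Let $k$ be a perfect field and $A=W_n(k)$. If $k$ has $p^s$ elements, let $\varphi$ be the endomorphism given by the point of $E^s$ with $u=1$; see Example \ref{exwitt}. If $k$ is infinite, we read $B[\varphi]$ as $B$.

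Suppose that $n\ge2$ and $B=k$. In characteristic $p$ the equation $pu=p$ means $Fu=1$. So $E^0$ is the divided power hull $\G_m^\sharp$ of the identity in $\G_m=\Spec k[v^{\pm1}]$ \cite[\S3.4]{BL22}. Let $\Theta$ be the linear endomorphism attached to the form $\partial_v|_{v=1}$ on $\cO(E^0)$.

\begin{theorem}\label{witt}
\leavevmode
\begin{enumerate}
\item For $n=1$, the ring of linear endomorphisms of $\dR_{W_m(k)}$ is $W_m(k)[\varphi]$.
\item For $2\le n\le\infty$, the linear endomorphisms of $\dR_k$ are the series
\[
\sum_{r\ge0}P_r\circ\Theta(\Theta-1)\cdots(\Theta-r+1),
\]
with arbitrary and uniquely determined $P_r\in k[\varphi]$. If $k$ is finite, then $\Theta\circ\varphi=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Example \ref{exwitt} and Theorem \ref{lin}, since the monomial $1$ forces almost all $\mu_i$ to vanish.

For (2), the elements $\gamma_r(v-1)$ form a basis of $\cO(E^0)$. Composition of the endomorphisms coming from $E^0$ corresponds to convolution of linear forms. So $\Theta(\Theta-1)\cdots(\Theta-r+1)$ corresponds to $v^r\partial_v^r|_{v=1}$, and these forms are dual to that basis. This settles the case of infinite $k$.

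Let $k$ have $p^s$ elements. The nonempty components are the $E^{sa}$, and $u$ identifies each with $E^0$. By the composition law, a form $\mu$ on $E^{sa}$ acts as $\varphi^a\circ(1\otimes\mu)\sigma_0$. The condition in Theorem \ref{lin} implies that each $\gamma_r(v-1)$ is killed by almost all $\mu_i$. Conversely, this makes the sum locally finite. We obtain the stated series. Finally, $F^s\circ u=F^s$ for $u\in\G_m^\sharp$, because $Fu=1$. So $\G_m^\sharp$ acts trivially on the image of $\varphi$.
\end{proof}

\begin{corollary}\label{indec}
Let $2\le n\le\infty$. The $p$ weight summands of $\dR_k$ under $\mu_p$ are indecomposable functors to $D(k)$. If $k$ is infinite, every idempotent endomorphism of $\dR_k$ is a sum of some of the $p$ weight projectors.
\end{corollary}

\begin{proof}
Let $\mathcal E$ be the ring of linear endomorphisms. The part coming from $E^0$ is
\[
\varprojlim_rk[\Theta]/(\Theta^p-\Theta)^r=\prod_{j\in\F_p}k[[\Theta-j]].
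\]
Its $p$ primitive idempotents $e_j$ are the weight projectors. If $k$ is infinite, this is all of $\mathcal E$, and both claims follow.

If $k$ is finite, then $e_j\varphi=0$ for $j\ne0$, so $e_j\mathcal Ee_j=k[[\Theta-j]]$. The ring $e_0\mathcal Ee_0$ consists of the series $\sum Q_r(\varphi)\Theta^r$. Since $\Theta\varphi=0$, the series with $Q_0=0$ form a two-sided ideal whose powers have zero intersection. The quotient is $k[\varphi]$. Hence no $e_j\mathcal Ee_j$ has a nontrivial idempotent.
\end{proof}

\section{Representability of the endomorphism monoid}\label{s6}

In this section $B$ is any $A$-algebra, and $\dR_B$ is the functor $R\mapsto\Omega^*_{R/A}\otimes_AB$ on smooth $A$-algebras.

\begin{theorem}\label{rep}
Let $A$ be noetherian. Then $\End_A$ is representable by a scheme if and only if every prime of $A$ of residue characteristic zero is maximal.
\end{theorem}

\subsection{Sufficiency}
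A prime contained in a prime of residue characteristic zero also has residue characteristic zero. Under the hypothesis these primes are therefore both minimal and maximal. So $A$ is a finite product of artinian local $\Q$-algebras and of rings in which some prime number is nilpotent. We have $\End_{A_1\times A_2}(B_1\times B_2)=\End_{A_1}(B_1)\times\End_{A_2}(B_2)$. Theorem \ref{mult} handles the factors of the second kind. For the others we use Ayoub's work.

\begin{proposition}
If $A$ is an artinian local $\Q$-algebra, then $\End_A$ is an affine scheme.
\end{proposition}

\begin{proof}
Let $k$ be the residue field. Each $\dR_A(R)$ is perfect, because its base change to $k$ is. By the K\"unneth formula, $R\mapsto\dR_A(R)^\vee$ extends to a colimit-preserving $A$-linear symmetric monoidal functor
\[
\omega\colon\mathrm{Fun}(\mathrm{Alg}^{\mathrm{sm}}_A,D(A))\to D(A).
\]
Its right adjoint is $M\mapsto\dR_A\otimes_AM$. With $\mathcal H_A=\omega(\dR_A)$ we get
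\[
\End_A(B)=\Map_{\CAlg(D(A))}(\mathcal H_A,B).
\]
It suffices to show that $\mathcal H_A$ is connective, for then $\End_A=\Spec\pi_0\mathcal H_A$.

As the maximal ideal is nilpotent, it is enough to treat $\mathcal H_A\otimes_Ak$. Its $k$-dual is the complex of $k$-linear endomorphisms of $\dR_A\otimes_Ak$. By the localization theorem \cite[Theorem 3.2.21]{MV99}, pushforward along $\Spec k\to\Spec A$ is fully faithful on $\mathbb A^1$-invariant Nisnevich sheaves of complexes. So this complex is also the dual of $\mathcal H_k$, and we may assume $A=k$.

The object $\mathcal H_k$ is the coend of $\dR_k(R)\otimes\dR_k(R)^\vee$ over smooth $k$-algebras $R$. These algebras are finitely presented. Hence $\mathcal H_k$ is the filtered colimit of the $\mathcal H_{k'}\otimes_{k'}k$ over finitely generated subfields $k'$, and we may assume $k\subset\mathbb C$. By Grothendieck's comparison theorem, $\mathcal H_k\otimes_k\mathbb C$ is then the Betti realization of the effective motive representing Betti cohomology. This is Ayoub's effective motivic bialgebra, which is connective by \cite[Corollaire 2.105]{Ayo14}; see also \cite[\S4]{CG17}.
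\end{proof}

\subsection{Necessity}
The obstruction comes from monodromy. Let $K$ be a complete algebraically closed nonarchimedean field of characteristic zero, with value group $\Q$ and residue field $\kappa$. Let $s\in K$ satisfy $0<|s|<1$. We use two results on rigid analytic motives with rational coefficients.
\begin{enumerate}
\item[(a)] Let $\xi\colon\mathrm{DA}(\kappa)\to\mathrm{RigDA}(K)$ be the symmetric monoidal functor taking the motive of the special fibre of a smooth formal $\cO_K$-scheme to that of its generic fibre. It identifies $\mathrm{RigDA}(K)$ with the category of modules over the cohomological motive $\mathcal A=\mathbf 1\oplus\mathbf 1(-1)[-1]$ of $\G_m$. This is the free commutative algebra on $\mathbf 1(-1)[-1]$, and the induced map $\xi\mathcal A\to\mathbf 1$ is evaluation at $s\in\G_m(K)$. See \cite[Theorem 1.1, \S\S2 and 4]{BGV23}, which builds on \cite{AGV22}.
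\item[(b)] There is a colimit-preserving symmetric monoidal functor $\omega\colon\mathrm{RigDA}(K)\to D(K)$ such that the presheaf of algebras $Y\mapsto\omega(M(Y))^\vee$ is overconvergent de Rham cohomology $\dR^\dagger$. On analytifications of smooth varieties, this is algebraic de Rham cohomology. See \cite{Ayo23,Vez18,GK04}.
\end{enumerate}

\begin{proposition}\label{mono}
Let $A\to\cO_K$ be a ring map whose image contains $s$. There is an element $\theta\ne1$ of $\End_A(\cO_K)$ which is the identity modulo every power of $s$.
\end{proposition}

\begin{proof}
By (a), the space of colimit-preserving symmetric monoidal extensions of $\omega\xi$ to $\mathrm{RigDA}(K)$ is
\[
\Map_{\CAlg}(\omega\xi\mathcal A,K)\simeq\Map(K[-1],K).
\]
An extension corresponds to its value on the arrow $\epsilon\colon\mathbf 1(-1)[-1]\to\mathbf 1$ given by evaluation at $s$. The fundamental group of this space is $K$. A nonzero loop $c$ gives a monoidal automorphism $g$ of $\omega$, together with a trivialization of its restriction along $\xi$.

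On the source and target of $\omega(\epsilon)$, the automorphism $g$ is the identity, and the homotopy in its naturality square is $c$. So on the two-dimensional cofibre it is a unipotent matrix with off-diagonal entry $\pm c$. Thus $g$ acts nontrivially on $H^1_{\dR}(\G_{m,K},\{1,s\})$.

Let $R$ be a smooth $A$-algebra and $X=\Spec(R\otimes_A\cO_K)$. Write $\Omega=\dR_{\cO_K}(R)$, and let $\widehat\Omega$ be its $s$-adic completion. Then $\Omega$ is the homotopy pullback of
\[
\widehat\Omega\longrightarrow\widehat\Omega[1/s]\longleftarrow\Omega[1/s].
\]
The right arrow factors naturally as
\[
\Omega[1/s]\simeq\dR^\dagger(X_K^{\mathrm{an}})\to\dR^\dagger(\widehat X_\eta)\to\widehat\Omega[1/s],
\]
where $\dR^\dagger(\widehat X_\eta)$ is computed using the weak completion of $X$. On this term $g$ is trivialized, naturally in $R$. Hence $g$ on $\Omega[1/s]$ and the identity on $\widehat\Omega$ glue to an element $\theta\in\End_A(\cO_K)$. It is the identity modulo $s^n$, since $\Omega/s^n=\widehat\Omega/s^n$.

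Choose a preimage of $s$ in $A$ and denote it again by $s$. Consider the map of smooth $A$-algebras
\[
A[1/s][x^{\pm1}]\to A[1/s]\times A[1/s],\qquad x\mapsto(1,s).
\]
The fibre of $\dR_K$ on this map computes $H^*_{\dR}(\G_{m,K},\{1,s\})$. So $\theta$ is not homotopic to the identity.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{rep}]
Suppose that $\mathfrak p\subsetneq\mathfrak q$ are primes and that $A/\mathfrak p$ has characteristic zero. Choose a discrete valuation ring dominating $(A/\mathfrak p)_{\mathfrak q}$, and let $K$ be a completed algebraic closure of its fraction field. Proposition \ref{mono} applies to the image $s$ of any element of $\mathfrak q\smallsetminus\mathfrak p$.

If $\End_A$ were a scheme, the maps $\theta,1\colon\Spec\cO_K\to\End_A$ would agree at the closed point. They would then factor through a common affine open. As $\cO_K$ is $s$-adically separated, they would be equal, a contradiction.
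\end{proof}

\begin{remark}
If $A$ maps to $\Z_p$, for instance if $A=\Z$, necessity has a proof without motives. Suppose that $\End_A$ is a scheme. Then the Frobenius of Corollary \ref{padic} comes from some $\theta\in\End_A(\Z_p)$. Take a prime $\ell>p$ and the \'etale algebras
\[
R_1=A[1/\ell][z]/(z^\ell-1),\qquad R_2=A[1/p\ell][x]/(x^\ell-p).
\]
The field $R_2\otimes_A\Z_p=\Q_p(p^{1/\ell})$ has no nontrivial $\ell$-th root of unity, so $\theta(x)=x$. Naturality for $R_2\to R_1\otimes R_2$, $x\mapsto zx$, gives $\theta(z)=z$. On the other hand, $z$ is the image of $t$ under a map $T\to R_1$. So $\theta(z)\equiv z^p\not\equiv z$ modulo $p$, a contradiction.
\end{remark}

\begin{thebibliography}{LaM25}

\bibitem[AGV22]{AGV22} J. Ayoub, M. Gallauer and A. Vezzani, \emph{The six-functor formalism for rigid analytic motives}, Forum Math. Sigma \textbf{10} (2022).

\bibitem[Ayo14]{Ayo14} J. Ayoub, \emph{L'alg\`ebre de Hopf et le groupe de Galois motiviques d'un corps de caract\'eristique nulle, I}, J. Reine Angew. Math. \textbf{693} (2014), 1--149.

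\bibitem[Ayo23]{Ayo23} J. Ayoub, \emph{Weil cohomology theories and their motivic Hopf algebroids}, arXiv:2312.11906.

\bibitem[BGV23]{BGV23} F. Binda, M. Gallauer and A. Vezzani, \emph{Motivic monodromy and $p$-adic cohomology theories}, arXiv:2306.05099.

\bibitem[Bha12]{Bha12} B. Bhatt, \emph{$p$-adic derived de Rham cohomology}, arXiv:1204.6560.

\bibitem[BL22]{BL22} B. Bhatt and J. Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BLM21]{BLM21} B. Bhatt, J. Lurie and A. Mathew, \emph{Revisiting the de Rham--Witt complex}, Ast\'erisque \textbf{424} (2021).

\bibitem[CG17]{CG17} U. Choudhury and M. Gallauer, \emph{An isomorphism of motivic Galois groups}, Adv. Math. \textbf{313} (2017), arXiv:1410.6104.

\bibitem[Dri20]{Dri} V. Drinfeld, \emph{Prismatization}, arXiv:2005.04746.

\bibitem[GK04]{GK04} E. Gro\ss e-Kl\"onne, \emph{De Rham cohomology of rigid spaces}, Math. Z. \textbf{247} (2004), 223--240.

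\bibitem[LaM25]{LaM25} D. Lahoti and D. Manam, \emph{Cohomology theories in the moduli of ring stacks}, arXiv:2510.09582.

\bibitem[LL21]{LL21} S. Li and T. Liu, \emph{Comparison of prismatic cohomology and derived de Rham cohomology}, arXiv:2012.14064.

\bibitem[LM24]{LM24} S. Li and S. Mondal, \emph{On endomorphisms of the de Rham cohomology functor}, Geom. Topol. \textbf{28} (2024), arXiv:2109.04303. Numbering follows the April 2022 version.

\bibitem[LM25]{LM25} S. Li and S. Mondal, \emph{Automorphisms of Frobenius twisted de Rham cohomology}, arXiv:2509.17279.

\bibitem[MM]{MM} A. Mathew and S. Mondal, \emph{Affine stacks and derived rings}, preprint.

\bibitem[MV99]{MV99} F. Morel and V. Voevodsky, \emph{$\mathbb A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem[Pet23]{Pet23} A. Petrov, \emph{Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator}, arXiv:2302.11389.

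\bibitem[Rak20]{Rak20} A. Raksit, \emph{Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.

\bibitem[To\"e06]{Toe06} B. To\"en, \emph{Champs affines}, Selecta Math. (N.S.) \textbf{12} (2006), 39--135.

\bibitem[Vez18]{Vez18} A. Vezzani, \emph{The Monsky--Washnitzer and the overconvergent realizations}, Int. Math. Res. Not. (2018), arXiv:1509.01718.

\bibitem[Wat60]{Wat60} C. E. Watts, \emph{Intrinsic characterizations of some additive functors}, Proc. Amer. Math. Soc. \textbf{11} (1960), 5--8.

\end{thebibliography}
\end{document}
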